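\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\pal}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uu}{{\cal U}}
\newcommand{\hh}{{\cal H}}
\newcommand{\ff}{{\cal F}}
\newcommand{\ca}{{\cal A}}
\newcommand{\tT}{\tilde T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE A Short Proof Of The Virasoro Constraints\\[2mm]
In Genus Zero And One}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{125mm}
\begin{center}{\bf Abstract}\end{center}
Dubrovin and Zhang proved that the Virasoro constraints hold in genus zero on
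every Frobenius manifold, and in genus one on every semisimple one. We give an
elementary proof of this theorem which treats all the constraints at once.
After a gauge transformation the $m$-th Virasoro operator is described by the
$(m+1)$-st power of an operator with only two terms. The genus zero constraint
says that this power is triangular. The genus one constraint is read off from
three matrix blocks of such powers.
\end{minipage}
\end{center}

\section{Introduction}

The correlators of a two-dimensional topological field theory with $n$ primary
fields are collected in the free energies $\ff_g(T)$, $g\ge0$. These depend on
times $T^I$, where $I=(\al,p)$, $1\le\al\le n$, $p\ge0$. We write
$\pal_I=\pal/\pal T^I$ and use the shifted times
$\tT^{\al,p}=T^{\al,p}-\delta^\al_1\delta^p_1$. For quantum cohomology, Eguchi,
Hori and Xiong \cite{EHX}, and Katz (see \cite{EJX}), predicted that
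$Z=\exp\sum_g\epsilon^{2g-2}\ff_g$ is killed by a sequence of operators
\begin{equation}\label{Lshape}
L_m=\epsilon^2\sum a_m^{IJ}\pal_I\pal_J+\sum b_{m,I}^{J}\,\tT^I\pal_J
+\epsilon^{-2}\sum c_{m,IJ}\,\tT^I\tT^J+\kappa\,\delta_{m,0},\qquad m\ge-1,
\end{equation}
with constant coefficients $a_m^{IJ}=a_m^{JI}$, $b_{m,I}^J$, $c_{m,IJ}$,
$\kappa$. Dubrovin and Zhang \cite{DZ2} attached such operators to any Frobenius
manifold. The manifold also determines $\ff_0$ \cite{D1,D2} and, if it is
semisimple, $\ff_1$ \cite{DW,DZ1}. All of these definitions are recalled below.

Introduce the quadratic form
$$
h_m(\tT,y)=\sum a_m^{IJ}y_Iy_J+\sum b_{m,I}^J\,\tT^Iy_J
+\sum c_{m,IJ}\,\tT^I\tT^J .
$$
The coefficients of $\epsilon^{-2}$ and $\epsilon^0$ in $Z^{-1}L_mZ$ are
\begin{align}
\ca_{m,0}&=h_m(\tT,\pal\ff_0),\label{A0}\\
\ca_{m,1}&=D_m\ff_1+\sum a_m^{IJ}\pal_I\pal_J\ff_0+\kappa\,\delta_{m,0},
\qquad D_m:=\sum\frac{\pal h_m}{\pal y_I}(\tT,\pal\ff_0)\,\pal_I .\label{A1}
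\end{align}
Our aim is a short proof of the following result.

\medskip
\noindent{\bf Main Theorem} (Dubrovin and Zhang \cite{DZ2}). {\it

1. On every Frobenius manifold, $\ca_{m,0}=0$ for all $m\ge-1$.

2. On every semisimple Frobenius manifold, $\ca_{m,1}=0$ for all $m\ge-1$.}
\medskip

The proof in \cite{DZ2} deals with $m=-1,0,1,2$ one by one, through symmetries
of a bihamiltonian hierarchy, and then appeals to the commutation relations of
the $L_m$. For quantum cohomology the first part is due to Liu and Tian
\cite{LT}. It was simplified by Getzler \cite{Ge}, and Givental \cite{Gi2}
reduced it to a few lines by means of his Lagrangian cone.

The second part is the harder one, and it too has been proved again several
times. Liu \cite{Liu} reduced it to one equation on the small phase space.
Dubrovin and Zhang \cite[\S3.10.7]{DZ3} combined all the constraints into a loop
equation, written in terms of the periods of the Frobenius manifold, and solved
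it in genus one. Givental \cite[Corollary 8.2]{Gi1} obtained it from the
Witten--Kontsevich theorem by quantizing a formal asymptotic solution of the
deformed flat connection. His method works in every genus, and it applies to
Gromov--Witten invariants by Teleman's classification \cite{Te}. Guo and Zhang
\cite{GZ} extended the reduction to the small phase space, and the results in
the semisimple case, to cohomological field theories with vacuum. The recent
preprint \cite{LW} announces the constraints in all genera for all smooth
projective varieties. Its argument uses moduli of stable maps and does not cover
abstract Frobenius manifolds.

The proof given here needs no periods, asymptotic solutions, quantized loop
group, integrable hierarchy or intersection theory, and it does not use the
commutation relations of the $L_m$. From the literature we take only the facts
needed to define $L_m$, $\ff_0$ and $\ff_1$. Let $\uu$ be multiplication by the
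Euler vector field, let $\mu$ be the grading operator, and put
\begin{equation}\label{Y}
Y_m=\sum_{a+b=m}\uu^a\mu\,\uu^b,\qquad
\Delta_m=\frac14\tr(Y_m\mu)-\frac{m+1}{16}\tr\uu^m .
\end{equation}
Here $a,b\ge0$, and both $Y_m$ and $(m+1)\uu^m$ mean zero when $m=-1$. We show
that the first term of (\ref{A1}) equals $\Delta_m$ and that the other two add
up to $-\Delta_m$. For the first term we find $n$ functions $\sigma_i$ whose
logarithmic derivatives along $D_m$ are $\frac32(m+1)u_i^m$, where the $u_i$ are
the eigenvalues of $\uu$. The other two terms form a trace, which telescopes to
the trace of one $n\times n$ matrix.

Several ingredients are borrowed. The loop space description of $L_m$, the gauge
transformation and the ``ancestor'' variable $q$ come from Givental
\cite[\S\S5, 8]{Gi1}, and our proof of the first part is his argument from
\cite{Gi2}, applied directly to the formula for $\ff_0$. The value $-\Delta_m$
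found in Proposition \ref{trace} is known. It is the constant term of the
ancestor Virasoro operators of \cite{GZ}; compare also
\cite[Lemma 3.10.28]{DZ3}. The relation between $D_m$ and the powers of the Euler
vector field appears in \cite{DZ2,Liu,DZ3}, and the formulae of Lemma
\ref{frame} appear in \cite[\S4]{DZ2}. We prove all of these in the text. Our
contribution is the short route through the genus one computation.

Sect.\ 2 rewrites the operators $L_m$, and Sect.\ 3 rewrites the free energy
$\ff_0$. The theorem is proved in Sect.\ 4.

\section{A loop space form of the Virasoro operators}

Let $V$ be a complex vector space with a basis $e_1,\dots,e_n$ and a
nondegenerate symmetric form $\la\ ,\ \ra$. Denote the dual basis by $e^\al$ and
adjoints by $*$. The operators $L_m$ depend on a diagonalizable operator $\mu$
and on a finite sum $R=R_1+R_2+\dots$, subject to
\begin{equation}\label{muR}
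\mu^*=-\mu,\qquad [\mu,R_r]=rR_r,\qquad R_r^*=(-1)^{r+1}R_r .
\end{equation}
For $A\in{\rm End}\,V$ let $[A]_r$ be the component of $A$ that raises the
eigenvalues of $\mu$ by $r$. Put $\chi_m(x)=x(x+1)\cdots(x+m)$, $\chi_{-1}=1$,
and
$$
P_m(\mu,R)=\sum_{s\ge0}\frac{R^s}{s!}\,\chi_m^{(s)}\big(\mu-\tfrac12\big).
$$
For $p\ge0$ put $\tT^p=\sum_\al\tT^{\al,p}e_\al$,
$a_p=\epsilon\sum_\al e^\al\pal_{\al,p}$ and
$a_{-p-1}=(-1)^p\epsilon^{-1}\tT^p$. The definition of \cite{DZ2} is
\begin{equation}\label{Ldef}
L_m=\frac12\sum_{k,l\in\mathbb Z}(-1)^{k+1}
:\!\big\la a_l,[P_m(\mu-k,R)]_{m-1-l-k}\,a_k\big\ra\!:+\,\kappa\,\delta_{m,0},
\qquad \kappa=\frac14\tr\Big(\frac14-\mu^2\Big),
\end{equation}
where the colons move all derivatives to the right.

Throughout the paper $\zeta$ is an indeterminate and $z=\zeta^{-1}$. Consider
$$
\hh=V((z))=\hh_+\oplus\hh_-,\qquad \hh_+=V[\zeta],\qquad \hh_-=zV[[z]],
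$$
and let $\pi_+$ be the projection onto $\hh_+$. We write $f=\sum f_j\zeta^j$ for
vectors. The {\it blocks} $X_{ij}\in{\rm End}\,V$ of an operator $X$ are defined
by $X(v\zeta^j)=\sum_i(X_{ij}v)\zeta^i$. The form
$$
\omega(f,g)=\Res\,\la f(-\zeta),g(\zeta)\ra\,d\zeta
=\sum_l(-1)^{l+1}\la f_{-l-1},g_l\ra
$$
is antisymmetric, and it vanishes on $\hh_+\times\hh_+$. Define
$$
N=\zeta\pal_\zeta+\tfrac12+\mu,\qquad \rho=\sum_rR_rz^r,\qquad
K=\zeta(N+\rho),\qquad \ell_m=zK^{m+1}\quad(m\ge-1).
$$

\begin{lemma}\label{ell}
The operator $\ell_m$ is antisymmetric with respect to $\omega$, and
\begin{align}
(\ell_m)_{l,p}&=[P_m(\mu+p+1,R)]_{m+p-l},\label{blocks}\\
[z,\ell_{m+1}]&=(m+2)\,\ell_m .\label{comm}
\end{align}
\end{lemma}

\pf The operators $z$, $\zeta$ and $\zeta\pal_\zeta+\frac12$ are antisymmetric.
By (\ref{muR}), so are $\mu$ and $\rho$, and therefore so is $\ell_0=N+\rho$.
Now $\ell_{-1}=z$, and for $m\ge0$ the operator
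$\ell_m=\ell_0\zeta\ell_0\cdots\zeta\ell_0$ is a palindromic product of an odd
number of antisymmetric factors. Hence it is antisymmetric.

The relation $\ell_0\zeta=\zeta(\ell_0+1)$ gives $[z,K]=1$, and (\ref{comm})
follows. The same relation gives $\ell_m=\zeta^m\chi_m(\ell_0)$. Since
$[N,\rho]=0$ by (\ref{muR}), Taylor's formula yields
$$
\ell_m=\zeta^m\sum_s\frac{\rho^s}{s!}\,\chi_m^{(s)}(N).
$$
On $V\zeta^p$ we have $N=\mu+p+\frac12$, and the coefficient of $z^r$ in
$\rho^s$ is $[R^s]_r$. This is (\ref{blocks}). \eop

Put $\tT(\zeta)=\sum_{p\ge0}\tT^p\zeta^p$, abbreviated to $\tT$. With the
variables $y_I$ we form the vector
\begin{equation}\label{f}
f=\tT+\sum_{\al,p}y_{\al,p}\,(-z)^{p+1}e^\al .
\end{equation}

\begin{lemma}\label{symbol}
We have $h_m(\tT,y)=\frac12\omega(f,\ell_mf)$. The derivative
$\pal h_m/\pal y_{\al,p}$ is the coefficient of $e_\al\zeta^p$ in $\ell_mf$.
\end{lemma}

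\pf To obtain $h_m$ from (\ref{Ldef}) one drops $\kappa$, sets $\epsilon=1$ and
replaces $\pal_I$ by $y_I$. This turns $a_k$ into $(-1)^{k+1}f_{-k-1}$ for every
$k\in\mathbb Z$. Put $p=-k-1$ and use (\ref{blocks}) to get the first claim. By
antisymmetry,
$\pal h_m/\pal y_{\al,p}=\omega((-z)^{p+1}e^\al,\ell_mf)
=\la e^\al,(\ell_mf)_p\ra$. \eop

\section{From the deformed flat connection to free energies}

Let $M$ be a Frobenius manifold with unity $e=e_1$, Euler vector field $E$ and
charge $d$. We work locally. Flat coordinates $t$ identify every tangent space
with one space $V$ carrying the metric $\la\ ,\ \ra$. Multiplication by a vector
$v$ is a symmetric operator $C_v$, and $\uu=C_E$. The operator
$\mu=1-\frac d2-\nabla E$ is antisymmetric, and as in \cite{DZ2} it is taken to
be diagonalizable.

The deformed flat connection has a fundamental solution $\Theta z^\mu z^R$, with
$R$ as in (\ref{muR}); see \cite{D2,D3}. This means that the series
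$\Theta(z)=\sum_{p\ge0}\Theta_p(t)z^p$, $\Theta_0=1$, satisfies
\begin{align}
\pal_v\Theta&=z\,C_v\Theta,\label{T1}\\
z\pal_z\Theta+\Theta(\mu+\rho)&=(\mu+z\,\uu)\Theta,\label{T2}\\
\Theta^*(-z)\Theta(z)&=1.\label{T3}
\end{align}
We fix such a solution, and choose the origin of the flat coordinates so that
$\Theta_1e=t$. The operators $L_m$ of $M$ are built from these $\mu$ and $R$.

\medskip
\noindent{\bf The genus zero free energy.} The equation
$t=\sum_p\Theta_p(t)T^p$, that is,
\begin{equation}\label{crit}
\sum_{p\ge0}\Theta_p(t)\,\tT^p=0,
\end{equation}
has a unique solution $t(T)=T^0+\dots$ in formal power series of the
$T^{\al,p}$, $p>0$, with coefficients depending on $T^0$. From now on functions
on $M$ are evaluated at $t(T)$. By definition
\begin{equation}\label{F0}
\ff_0=\frac12\sum_{p,r\ge0}\la\tT^p,\Omega_{p,r}\tT^r\ra,\qquad
\Omega(z,w)=\sum_{p,r\ge0}\Omega_{p,r}z^pw^r
=\frac{\Theta^*(z)\Theta(w)-1}{z+w}.
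\end{equation}
Each monomial contains finitely many times. So it is enough to check our
identities after setting $T^p=0$ for large $p$, with any differentiation carried
out first. We do this tacitly, so that $\tT(\zeta)$ is a polynomial.

\medskip
\noindent{\bf The genus one free energy.} Suppose that $M$ is semisimple. On a
nonempty open set the eigenvalues $u_1,\dots,u_n$ of $\uu$ are distinct. There
they serve as coordinates, the vectors $\pal/\pal u_i$ are the primitive
idempotents, and $E=\sum u_i\,\pal/\pal u_i$; see \cite{D2}. Write
$\pal/\pal u_i=\psi_i\nu_i$, where $\nu_1,\dots,\nu_n$ is an orthonormal frame,
and put $\mu_{ij}=\la\nu_i,\mu\nu_j\ra$. The isomonodromic tau-function is
defined by the closed form
\begin{equation}\label{tau}
d\log\tau=\frac12\sum_{i\ne j}\frac{\mu_{ij}^2}{u_i-u_j}\,du_i .
\end{equation}
Let $J=\det(\pal t^\al/\pal u_i)$ and $t_X=\pal t(T)/\pal T^{1,0}$. For $T^0$ in
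this open set, by definition,
\begin{equation}\label{F1}
\ff_1=G+\frac1{24}\log\det C_{t_X},\qquad G=\log\tau-\frac1{24}\log J .
\end{equation}

\medskip
We return to an arbitrary $M$ and let $\Theta$ act on $\hh$ by multiplication.
It preserves $\hh_-$, and by (\ref{T3}) it preserves $\omega$. Put
$$
q=\pi_+\Theta\tT,\qquad W=\Theta^{-1}\pi_+\Theta-\pi_+ .
$$
The operator $W$ kills $\hh_-$. Equation (\ref{crit}) says that $q_0=0$, so that
\begin{equation}\label{q}
q=q_1\zeta+q_2\zeta^2+\dots\ \in\ \zeta\hh_+ .
\end{equation}
From now on $f$ denotes the vector (\ref{f}) with $y_I=\pal_I\ff_0$.

\begin{lemma}\label{cone}
We have $\Theta f=q$ and
\begin{equation}\label{W}
W(e_\beta\zeta^r)=\sum_{\al,p}(\pal_{\al,p}\pal_{\beta,r}\ff_0)\,
(-z)^{p+1}e^\al,\qquad r\ge0 .
\end{equation}
\end{lemma}

\pf By (\ref{T1}), $\pal_v\Omega_{p,r}=\Theta_p^*C_v\Theta_r$. Hence
$\sum_r(\pal_v\Omega_{p,r})\tT^r=\Theta_p^*C_vq_0=0$. The dependence on $t$ can
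therefore be ignored when (\ref{F0}) is differentiated once, and again when it
is differentiated a second time. Since $\Omega_{p,r}^*=\Omega_{r,p}$, we get
$$
\pal_{\al,p}\ff_0=\sum_r\la e_\al,\Omega_{p,r}\tT^r\ra,\qquad
\pal_{\al,p}\pal_{\beta,r}\ff_0=\la e_\al,\Omega_{p,r}e_\beta\ra .
$$
Next, $\sum_{r\ge0}w^r\pi_+\Theta(v\zeta^r)=\Theta(w)v/(1-w\zeta)$ for $v\in V$.
By (\ref{T3}) it follows that
$$
\sum_{r\ge0}w^r\,W(v\zeta^r)=\frac{\Theta^*(-z)\Theta(w)-1}{1-w\zeta}\,v
=-z\,\Omega(-z,w)\,v .
$$
Thus $W(v\zeta^r)=\sum_p(-z)^{p+1}\Omega_{p,r}v$. This proves (\ref{W}), and it
shows that $f=\tT+W\tT=\Theta^{-1}q$. \eop

Finally, $\zeta\pal_\zeta=-z\pal_z$, so (\ref{T2}) says that
$\Theta(N+\rho)\Theta^{-1}=N+z\,\uu$. In other words,
\begin{equation}\label{gauge}
\Theta\ell_m\Theta^{-1}=z\bar K^{m+1},\qquad \bar K:=\uu+\zeta N .
\end{equation}
The operator $\bar K$ has only two terms:
\begin{equation}\label{Kbar}
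\bar K(v\zeta^j)=(\uu v)\,\zeta^j+\big(\mu+j+\tfrac12\big)v\,\zeta^{j+1}.
\end{equation}

\section{From the gauge transformation to the constraints}

By (\ref{q}) and (\ref{Kbar}), both $q$ and $z\bar K^{m+1}q$ lie in $\hh_+$.
Lemmas \ref{symbol} and \ref{cone} and formula (\ref{gauge}) give
$$
\ca_{m,0}=\tfrac12\,\omega(f,\ell_mf)=\tfrac12\,\omega(q,z\bar K^{m+1}q)=0 .
$$
This is the first part of the Main Theorem.

We turn to genus one, starting with the last two terms of (\ref{A1}).

\begin{prop}\label{trace}
On every Frobenius manifold,
$\ \sum a_m^{IJ}\pal_I\pal_J\ff_0+\kappa\,\delta_{m,0}=-\Delta_m$.
\end{prop}

\pf Suppose that $X_{ij}=0$ when $i-j$ is large, and that $S_{ji}=0$ unless
$j<0\le i$. Then
$$
\Tr(XS):=\sum_{i,j}\tr(X_{ij}S_{ji})
$$
is a finite sum. All the traces below are of this kind, so they may be
rearranged freely.

Lemma \ref{symbol} identifies $2\sum_Ja_m^{IJ}y_J$ with the $I$-th coefficient
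of $\ell_m(f-\tT)$, for arbitrary $y$. Take $y_J=\pal_I\pal_J\ff_0$, use
(\ref{W}), and sum over $I$. The result is
$$
2\sum a_m^{IJ}\pal_I\pal_J\ff_0=\Tr(\ell_mW).
$$
Let $Q$ be the operator $g\mapsto g_0z$. Then $[\pi_+,z]=-Q$, and $z$ commutes
with $\Theta$, so $[W,z]=Q-\Theta^{-1}Q\Theta$. Also $\Tr(XQ)=\tr X_{0,-1}$.
Using (\ref{comm}) and (\ref{gauge}) we obtain
\begin{align}
(m+2)\Tr(\ell_mW)&=\Tr([z,\ell_{m+1}]W)=\Tr(\ell_{m+1}[W,z])\nonumber\\
&=\tr(\ell_{m+1})_{0,-1}-\tr(\bar K^{m+2})_{1,-1}.\label{tele}
\end{align}

By (\ref{blocks}), $(\ell_{m+1})_{0,-1}=[P_{m+1}(\mu,R)]_m$. For $m\ne0$ this
operator shifts the eigenvalues of $\mu$, so its trace is zero. For $m=0$ it
equals $\mu^2-\frac14$. In both cases its trace is
$-2(m+2)\kappa\,\delta_{m,0}$.

By (\ref{Kbar}), exactly two of the $m+2$ factors $\bar K$ must raise the degree
in order to pass from $\zeta^{-1}$ to $\zeta^1$. Hence
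$$
(\bar K^{m+2})_{1,-1}=\sum_{a+b+c=m}
\uu^a\big(\mu+\tfrac12\big)\uu^b\big(\mu-\tfrac12\big)\uu^c .
$$
The trace of a summand is
$\gamma_b=\tr(\uu^{m-b}\mu\,\uu^b\mu)-\frac14\tr\uu^m$, and
$\gamma_b=\gamma_{m-b}$. So
$$
\tr(\bar K^{m+2})_{1,-1}=\sum_{b=0}^m(m-b+1)\gamma_b
=\frac{m+2}2\sum_{b=0}^m\gamma_b=2(m+2)\Delta_m .
$$
Now divide (\ref{tele}) by $2(m+2)$. \eop

It remains to find $D_m\ff_1$. A dot will denote the derivative along $D_m$.

\begin{lemma}\label{flow}
On every Frobenius manifold,
$$
t_X\cdot q_1=-e,\qquad \dot t=-E^{m+1},\qquad
\dot q_1=\Big(Y_m+\tfrac32(m+1)\,\uu^m\Big)q_1 .
$$
\end{lemma}

\pf Let $\delta$ be a vector field on the space of times. Differentiating
$q=\pi_+\Theta\tT$ and using (\ref{T1}) and (\ref{q}), we get
\begin{equation}\label{dq}
\delta q=\pi_+\Theta\,\delta\tT+z\,\delta t\cdot q .
\end{equation}
For $\delta=\pal/\pal T^{1,0}$ we have $\delta\tT=e$, and the coefficient of
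$\zeta^0$ in (\ref{dq}) reads $0=e+t_X\cdot q_1$. In particular $q_1$ is
invertible.

For $\delta=D_m$, Lemma \ref{symbol} gives $\delta\tT=\pi_+\ell_mf$. Since
$\Theta$ preserves $\hh_-$, the first term on the right of (\ref{dq}) is
$\pi_+\Theta\ell_mf=z\bar K^{m+1}q$. Therefore
$$
\zeta\dot q=\bar K^{m+1}q+\dot t\cdot q .
$$
The coefficient of $\zeta$ reads $0=(E^{m+1}+\dot t)\cdot q_1$, whence
$\dot t=-E^{m+1}$. In the coefficient of $\zeta^2$ the two terms with $q_2$ now
cancel, and (\ref{Kbar}) leaves
$\dot q_1=\sum_{a+b=m}\uu^a(\mu+\frac32)\uu^bq_1$. \eop

For the rest of this section $M$ is semisimple. Note that $Y_m^*=-Y_m$.

\begin{lemma}\label{frame}
We have $\dot\nu_i=Y_m\nu_i$ and $D_m\log\tau=\frac14\tr(Y_m\mu)$.
\end{lemma}

\pf The coefficient of $z$ in (\ref{T2}) is $\uu=\Theta_1+[\Theta_1,\mu]+R_1$,
and $\pal_v\Theta_1=C_v$ by (\ref{T1}). Taking $v=\dot t=-E^{m+1}$ gives
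$$
\dot\uu=-\uu^{m+1}-[\uu^{m+1},\mu]=-\uu^{m+1}+[Y_m,\uu].
$$
For $j\ne i$, the derivative of $\la\nu_j,\uu\nu_i\ra=0$ is therefore
$(u_j-u_i)\la\nu_j,\dot\nu_i-Y_m\nu_i\ra=0$. Moreover
$\la\nu_i,\dot\nu_i\ra=0=\la\nu_i,Y_m\nu_i\ra$. This proves the first formula.

For the second, substitute $\dot u_i=-u_i^{m+1}$ into (\ref{tau}), symmetrize in
$i$ and $j$, and use $\mu_{ji}=-\mu_{ij}$:
$$
D_m\log\tau=\frac14\sum_{i\ne j}\frac{u_i^{m+1}-u_j^{m+1}}{u_i-u_j}\,
\mu_{ij}\mu_{ji}
=\frac14\sum_{a+b=m}\sum_{i,j}u_i^a\mu_{ij}u_j^b\mu_{ji}
=\frac14\tr(Y_m\mu).
$$
\eop

\begin{prop}\label{DF1}
On every semisimple Frobenius manifold, $D_m\ff_1=\Delta_m$.
\end{prop}

\pf Put $\sigma_i=\la\nu_i,q_1\ra$. Then
$q_1=\sum(\sigma_i/\psi_i)\,\pal/\pal u_i$, so by Lemma \ref{flow} the
eigenvalues of $C_{t_X}$ are $-\psi_i/\sigma_i$. The frame $\nu_i$ is
orthonormal, so $J$ is a constant multiple of $\prod\psi_i$. The $\psi_i$ thus
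cancel in (\ref{F1}), leaving
$$
\ff_1=\log\tau-\frac1{24}\sum_i\log\sigma_i+{\rm const}.
$$
By Lemmas \ref{flow} and \ref{frame} and the antisymmetry of $Y_m$,
$$
\dot\sigma_i=\la Y_m\nu_i,q_1\ra+\la\nu_i,Y_mq_1\ra
+\tfrac32(m+1)u_i^m\sigma_i=\tfrac32(m+1)u_i^m\sigma_i .
$$
Hence
$D_m\ff_1=\frac14\tr(Y_m\mu)-\frac1{24}\cdot\frac32(m+1)\tr\uu^m=\Delta_m$.
\eop

Substituting Propositions \ref{trace} and \ref{DF1} into (\ref{A1}) gives
$\ca_{m,1}=\Delta_m-\Delta_m=0$ for every $m\ge-1$. The proof of the Main
Theorem is complete.

\medskip
\noindent{\bf Example 4.1.} For $n=1$ we have $\mu=R=0$, $\uu=t$ and
$\Theta=e^{zt}$, so $\Omega_{0,0}=t$ and $\Omega_{0,1}=t^2/2$. The second order
parts of $L_1$ and $L_2$ are $\frac18\epsilon^2\pal_{1,0}^2$ and
$\frac38\epsilon^2\pal_{1,0}\pal_{1,1}$. For $m=0,1,2$ the left side of
Proposition \ref{trace} is therefore $1/16$, $t/8$ and $3t^2/16$, in agreement
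with $-\Delta_m=(m+1)t^m/16$.

\section{Concluding remarks}

\noindent 1. Semisimplicity enters only in the definition of $\ff_1$, in Lemma
\ref{frame} and in Proposition \ref{DF1}. The constant $\kappa$ needs no
separate treatment: it is the first of the two boundary terms in (\ref{tele}).
The argument makes no claim about genus two and higher.

\medskip
\noindent 2. The derivatives of the $G$-function along the powers of $E$ are an
ingredient of the proof in \cite{DZ2}. We did not need them, but they follow at
once from Lemma \ref{frame}. Indeed $\psi_i=\la\nu_i,e\ra$, so
$\pal_{E^{m+1}}\psi_i=\la\nu_i,Y_me\ra$. Since
$\sum_i\la\nu_i,v\ra/\psi_i=\tr C_v$ for any vector $v$, we obtain
$$
\pal_{E^{m+1}}G=-\frac14\tr(Y_m\mu)-\frac1{24}\tr C_{Y_me},\qquad m\ge-1 .
$$
This recovers \cite[Proposition 4]{DZ2}.

\end{document}
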